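\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\sF}{\mathcal F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Optimal Grassmannian Packings in Every Dimension Divisible by Four, and in Some Others}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every multiple $m$ of 4 we construct $m^2+m-2$ subspaces of dimension $m/2$ in $\RR^m$ that meet the orthoplex bound. No larger number is possible. Such packings were known when $m$ is a power of 2, and when $8\mid m$ and there is a Hadamard matrix of order $m/2$. Divisibility by 4 is not necessary: they also exist for infinitely many $m\equiv2\pmod 4$, for example $m=242$.
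\end{abstract}

\section{Introduction}

We write $G(m,n)$ for the set of $n$-dimensional subspaces of $\RR^m$. If $P,Q\in G(m,n)$ have principal angles $\theta_1,\dots,\theta_n$ and orthogonal projections $\Pi_P,\Pi_Q$, their chordal distance is given by
$$d(P,Q)^2=\sum_j\sin^2\theta_j=\tfrac12\tr(\Pi_P-\Pi_Q)^2 .$$
Conway, Hardin and Sloane \cite{CHS} proved that the minimal distance $d$ of a packing of $N>m(m+1)/2$ subspaces obeys the \emph{orthoplex bound}
\begin{equation}\label{bound}
d^2\le \frac{n(m-n)}{m},
\end{equation}
and that equality forces $N\le(m-1)(m+2)$. Call a packing \emph{complete} if it meets (\ref{bound}) with $N=(m-1)(m+2)$. This requires $n=m/2$ (see \cite{BH}), so the question is which even $m$ occur.

The cases $m=2,4,8$ were found in \cite{CHS}, and Shor and Sloane \cite{SS} gave a construction for all powers of 2. Their family was later studied by means of extraspecial groups \cite{CHRSS} and mutually unbiased bases \cite{BH}. The strongest result we know of is due to Koc\'ak and Niepel \cite{KN}, who use a Hadamard matrix of order $4l$ to obtain packings in $G(8l,4l)$ and in the Grassmannian of $2l$-spaces in $\CC^{4l}$. Even granted the Hadamard conjecture, which remains open \cite{EKLO}, this reaches only the real dimensions divisible by 8.

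We show that complete packings exist for \emph{every} multiple of 4, with no further hypothesis (Theorem~1). The complex analogue follows as a corollary. By comparison with Hadamard matrices one might now expect that $m=2$ is the only other possibility. This is false: complete packings exist for $m=2q^2$ whenever $q\ge11$ is a prime power with $q\equiv3\pmod4$ (Theorem~3). We do not decide the remaining $m\equiv2\pmod4$, but in all of them (\ref{bound}) is met by $m^2$ subspaces (Theorem~2).

Several ingredients are borrowed. One-factorizations of complete graphs were applied to this problem in \cite{KN}. We weight them with roots of unity rather than signs, as in unitary error bases \cite{We}, and Lemma~2 is a real version of the phase-point operators of \cite{Wo}. The quadratic character is used much as by Paley \cite{Pa}, the function in Lemma~3 is modeled on Bj\"orck's sequences \cite{Bj}, and the matrices (\ref{spread}) resemble Dillon's partial spread difference sets \cite{Di}.

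Section~2 describes the building blocks, and Sections~3 and 4 give the two constructions.

\section{The building blocks}

Matrices carry the inner product $\langle A,B\rangle=\tr A^TB$. By an \emph{involution} we mean a symmetric orthogonal matrix. A subspace $P\in G(m,m/2)$ corresponds to the traceless involution $2\Pi_P-I$, and if $P,Q$ correspond to $A,B$ then
\begin{equation}\label{dist}
d(P,Q)^2=\tfrac14\,(m-\langle A,B\rangle).
\end{equation}
A space of symmetric matrices will be called \emph{good} if it has an orthogonal basis of involutions. An orthogonal sum of good spaces is good. Let $\sS_m$ be the space of traceless symmetric $m\times m$ matrices, of dimension $(m-1)(m+2)/2$. If $\sS_m$ is good, then by (\ref{dist}) the basis elements and their negatives form a complete packing, with distances $\sqrt{m/4}$ and $\sqrt{m/2}$. So our aim is to cut $\sS_m$ into good pieces.

We identify $\CC^n$ with $\RR^{2n}$, so that Hermitian matrices become symmetric, and write $K$ for complex conjugation. For a square matrix $B$ put
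$$[B]=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},$$
where $B^T$ is the real transpose (the adjoint, if $B$ is complex-linear).

A \emph{rotation plane} is the image of a real-linear map $\zeta\mapsto C(\zeta)$ from $\CC$ to the operators on a Euclidean space $E$, such that $C(\zeta)$ is orthogonal whenever $|\zeta|=1$. Then $\langle C(\zeta),C(\zeta')\rangle=\dim E\cdot\re\zeta\bar\zeta'$. If the operators are symmetric we call the plane a \emph{circle} on $E$. Thus a circle is the span of two anticommuting involutions of $E$. Any rotation plane $C$ gives a circle $[C]$ on $E\oplus E$.

For an abelian group $\Gamma$ of order $n$, let $\sW_\Gamma$ consist of the $n^2$ unitary maps $e_x\mapsto\chi(x)e_{x+a}$ of $\CC^\Gamma$ ($a\in\Gamma$, $\chi$ a character) and their products with $K$. The $2n^2$ spaces $\CC W$, $W\in\sW_\Gamma$, are mutually orthogonal rotation planes, and they span the real $2n\times2n$ matrices. For $n=1$ they are $\CC$ and $\CC K$.

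We often regard $\RR^k\otimes\RR^\Gamma$ as a sum of copies of $\RR^k$, called \emph{sites}, indexed by $\Gamma$. Let $\sF$ be the space of real functions on $\Gamma$, and $\sF_0$ the subspace of those with sum 0. For $g\in\sF$, $A\otimes g$ is the block diagonal matrix with blocks $g(x)A$.

\begin{lemma}
(a) Let $\RR^m$ be the orthogonal sum of spaces $E_0,\dots,E_{k-1}$ of equal dimension, with a circle $C_j$ on $E_j$. Then the sum of these circles is good, and has a basis made up of $k$ anticommuting pairs.

(b) Let $\RR^m$ be the orthogonal sum of $E_0,\dots,E_k$, where $\dim E_j=2\dim E_0$ for $j\ge1$. Let $A$ be an involution of $E_0$, and $C_j$ a circle on $E_j$ for $j\ge1$. Then the sum of $\RR A$ and these circles is good.

(c) If $A_1,A_2,A_3$ are pairwise anticommuting involutions and $|\Gamma|$ is odd, then $\Span(A_1,A_2,A_3)\otimes\sF_0$ is good.
\end{lemma}

\begin{proof}
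(a) With $\omega=e^{2\pi i/k}$, take $\bigoplus_jC_j(\zeta\omega^{jt})$ for $\zeta\in\{1,i\}$ and $0\le t<k$. The two matrices with the same $t$ anticommute.

(b) With $\omega=e^{2\pi i/(2k+1)}$, take $A\oplus\bigoplus_jC_j(\omega^{jt})$ for $0\le t\le2k$. For $t\ne t'$ the inner product is $\dim E_0\cdot(1+2\re\sum_{j=1}^k\omega^{j(t-t')})=0$.

(c) For each conjugate pair $\chi,\bar\chi$ of nontrivial characters take the six matrices $A_j\otimes\re\chi\pm A_{j+1}\otimes\im\chi$, with subscripts modulo 3. They are orthogonal because $\re\chi$ and $\im\chi$ are orthogonal and have equal norms.
\end{proof}

\begin{lemma}
Let $A$ be an involution of $\RR^k$, $C$ a rotation plane on $\RR^k$, and $l$ an odd number. The symmetric $l\times l$ block matrices with diagonal blocks in $\RR A$, and blocks above the diagonal in $C$, form a good space.
\end{lemma}

\begin{proof}
Index the sites by $\ZZ_l$. Every pair of sites has a unique midpoint. For each $a\in\ZZ_l$ apply Lemma~1(b), with $A$ on the site $a$ and the circles $[C]$ on the pairs $\{a+x,a-x\}$.
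\end{proof}

\section{The construction when $4\mid m$}

The construction is recursive, each step multiplying the dimension by an odd prime power $q$. Section~2 will take care of almost everything except the matrices $I\otimes g$, $g\in\sF_0$. For these we need two more lemmas.

Let $\eta$ be the quadratic character of $\FF_q$, with $\eta(0)=0$. We use the standard facts that $\sum_x\eta(x-a)\eta(x-b)=q\delta_{ab}-1$, and that $\sum_x\eta(x)\chi(x)=\pm\sqrt{\eta(-1)q}$ for each nontrivial additive character $\chi$. Put $f=\eta+q^{-1/2}$.

\begin{lemma}
For every odd prime power $q\ge5$ there is a function $c:\FF_q\to\CC$ such that $f(x)^2+|c(x)|^2=3$ for all $x$, and $|\sum_xc(x)\chi(x)|^2=2q$ for all additive characters $\chi$.
\end{lemma}

\begin{proof}
Let $\frac12\le u\le u_1=(2q-1)/(q+1)$ and $s=2q-1-qu$, so that $s=u$ when $u=u_1$. We have $su\ge1$, since $su$ is concave in $u$ and this holds at both ends of the interval. Put
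$$c(x)=\sqrt u\,\eta(x)+\gamma+\epsilon\,\delta_{x0},\qquad \gamma=\frac{-1/\sqrt u+i\sqrt{s-1/u}}{\sqrt q},$$
where $\epsilon=\sqrt{s+1}$ if $\eta(-1)=-1$, and $\epsilon=-i\sqrt{s+1}$ if $\eta(-1)=1$.

For $x\ne0$,
$$|c(x)|^2=u+s/q-2\eta(x)/\sqrt q=3-f(x)^2 .$$
For nontrivial $\chi$ the sum $\sum c\chi$ equals $\pm\sqrt{\eta(-1)qu}+\epsilon$. One of these terms is real and the other imaginary, so the squared modulus is $qu+s+1=2q$. Also, since $(s+1)/q=2-u$,
$$f(0)^2+|c(0)|^2-3=s-u-2w\sqrt{2-u},$$
where $w=1/\sqrt u$ in the first case and $w=\sqrt{s-1/u}$ in the second. The right side is at most 0 when $u=u_1$. When $u=\frac12$ we have $w^2\le\frac32(q-2)$ in both cases, because $q\ge5$. The right side is then at least $\frac32(q-1)-3\sqrt{q-2}\ge0$. By continuity it vanishes for some $u$.

For this $u$ we have $\sum|c|^2=3q-\sum f^2=2q$, and Parseval's identity supplies the condition for the trivial character.
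\end{proof}

\begin{lemma}
Let $q\ge5$ be an odd prime power. The real space of Hermitian matrices on $\CC^q\oplus\CC^q$ spanned by
$$\diag(g)\oplus\diag(g)\ \ (g\in\sF_0),\qquad I\oplus-I,\qquad [B]\ \ (B\in M_q(\CC))$$
is good.
\end{lemma}

\begin{proof}
Traces in this proof are complex traces. For $a\in\FF_q$ let
$$V_a=\diag\bigl(\eta(x-a)+q^{-1/2}\bigr)_x\oplus\diag\bigl(\eta(x-a)-q^{-1/2}\bigr)_x .$$
Then $\tr V_aV_b=2(q\delta_{ab}-1)+2=2q\delta_{ab}$. So the $V_a$ are an orthogonal basis for the diagonal part of our space, which has dimension $q$.

Fix a nonsquare $\mu$. For $h:\FF_q\to\CC$ let $B_a(h)$ have entry $h(x)$ in position $(a+x,a+\mu x)$, for each $x$, and zeros elsewhere. Every position arises from exactly one pair $(a,x)$. The function $c$ of Lemma~3 has Fourier transform of constant modulus, so its translates $c_d(x)=c(x-d)$ are orthogonal. Hence the $B_a(c_d)$ are an orthogonal basis of $M_q(\CC)$, each of squared norm $2q$.

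Consider first the $3q$ matrices
\begin{equation}\label{three}
\tfrac1{\sqrt3}\bigl(V_a+[\zeta B_a(c)]\bigr),\qquad a\in\FF_q,\quad\zeta^3=1 .
\end{equation}
Pairing coordinate $a+x$ of the first half with coordinate $a+\mu x$ of the second shows that each is a direct sum of blocks
$$\frac1{\sqrt3}\begin{pmatrix}f(x)&\zeta c(x)\\ \overline{\zeta c(x)}&-f(x)\end{pmatrix},$$
and so is an involution. Those with different $a$ are clearly orthogonal. For the same $a$ and $\zeta\ne\zeta'$ the inner product is $\frac13(2q+4q\re\zeta\bar\zeta')=0$. Thus (\ref{three}) is an orthogonal basis for the span of the $V_a$ and the planes $[\CC B_a(c)]$.

It remains to deal with the $B_a(c_d)$ for $d\ne0$. For each additive character $\chi$ put
$$U_{d,\chi}=(2q)^{-1/2}\sum_a\chi(a)B_a(c_d).$$
These are orthogonal and have the same complex span as the $B_a(c_d)$. If $\psi$ is an additive character, regarded as a vector, then
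$$U_{d,\chi}\,\psi=(2q)^{-1/2}\Bigl(\sum_xc_d(x)\bar\chi(x)\psi((\mu-1)x)\Bigr)\,\chi\psi ,$$
and the coefficient of $\chi\psi$ has modulus 1 by Lemma~3. So $U_{d,\chi}$ is unitary, and the involutions $[U_{d,\chi}]$ and $[iU_{d,\chi}]$, $d\ne0$, complete the basis.
\end{proof}

We can now describe the recursion. Let $m=4n$, write $\RR^m=\CC^n\oplus\CC^n$, and put $Z=I\oplus-I$. An orthogonal basis of involutions for $\sS_m$ is \emph{extendable} if, after an orthogonal change of coordinates, it contains
\begin{equation}\label{five}
Z,\quad[I],\quad[iI],\quad[U],\quad[iU]
\end{equation}
for some $U\ne I$ in some $\sW_\Gamma$ with $|\Gamma|=n$, and its other members include $n$ disjoint anticommuting pairs.

\begin{lemma}
If $\sS_m$ has an extendable basis and $q\ge5$ is an odd prime power, then $\sS_{mq}$ has an extendable basis.
\end{lemma}

\begin{proof}
Put $X=[U]$ and $Y=[iU]$. For $W\in\sW_\Gamma$ let $\sM_W$ be the sum of the two rotation planes $[\CC W]$ and $Z[\CC W]$, and let
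$$\sA=\{\zeta I\oplus\zeta'I:\zeta,\zeta'\in\CC\}+\sM_U .$$
Conjugation by $I\oplus U$ carries $\sA$ to $M_2(\CC)\otimes I_n$, and carries $X,Y,Z$ to the Pauli matrices, up to sign. Both $\sA$ and $\sM_I$ are closed under transposition.

The orthogonal complement of $\sA\oplus\sM_I$ in the real $m\times m$ matrices is an orthogonal sum of $8n^2-6$ rotation planes. They are $\{\zeta W\oplus\zeta W\}$ and $\{\zeta W\oplus-\zeta W\}$ for $W\ne I$, and $[\CC W]$ and $Z[\CC W]$ for $W\ne I,U$. On the other hand $\dim\sS_m=8n^2+2n-1$. So apart from (\ref{five}) and the $n$ pairs, the basis also has exactly $8n^2-6$ members. Match these with the planes in any way.

Regard $\RR^{mq}$ as a sum of $q$ sites $\RR^m$. The block diagonal part of $\sS_{mq}$ is $(I\otimes\sF_0)\oplus(\sS_m\otimes\sF)$. Therefore $\sS_{mq}$ is the orthogonal sum of the following spaces.

(i) The sum of $I\otimes\sF_0$, $\RR Z\otimes1$, $[\CC I]\otimes\sF$, and the symmetric matrices with zero diagonal blocks and other blocks in $\sM_I$. This is the space of Lemma~4 tensored with $I_n$, so it is good.

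(ii) The span of $\Span(X,Y,Z)\otimes\sF_0$, $X\otimes1$ and $Y\otimes1$. This is good by Lemma~1(c).

(iii) For each of the $n$ pairs $A,A'$, the space $\Span(A,A')\otimes\sF$. This is good by Lemma~1(a).

(iv) For each of the $8n^2-6$ other basis elements, the good space that Lemma~2 builds from it and its plane.

(v) The symmetric matrices with zero diagonal blocks and other blocks in $\sA$.

To see that (v) is good, identify $\sA$ with $M_2(\CC)$ so that $X=\diag(1,-1)$, and label the sites by $\ZZ_q$. Then (v) consists of the Hermitian matrices indexed by the points $(x,\pm)$ whose entries within each site vanish, tensored with $I_n$. It is a sum of circles, one for each pair of points in different sites. These pairs are partitioned by the perfect matchings
$$\{(a,+),(a+1,-)\},\quad\{(a+x,+),(a-x,+)\},\quad\{(a+1+x,-),(a+1-x,-)\}\qquad(x\ne0),$$
one for each $a\in\ZZ_q$, and the perfect matchings
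$$\{(x,+),(x+d,-)\}\qquad(x\in\ZZ_q),$$
one for each $d\ne0,1$. Apply Lemma~1(a) to each matching.

Finally we check that the new basis is extendable. Take the matching with $d=2$, and rename $(x+2,-)$ as $(x,-)$. In these coordinates the basis element $X\otimes1$ is $I\oplus-I$. The involutions of Lemma~1(a) with $t=0,1$ are $[I],[iI],[U'],[iU']$, where $U'=\diag(e^{2\pi ix/q})\otimes I_n$ lies in $\sW_{\ZZ_q\times\Gamma}$. The spaces (iii) supply $nq$ further anticommuting pairs.
\end{proof}

Since $q=3$ is excluded, the recursion needs two starting points.

\begin{lemma}
$\sS_4$ and $\sS_{12}$ have extendable bases.
\end{lemma}

\begin{proof}
For $m=4$ take $Z$, $[1]$, $[i]$, $[K]$, $[iK]$, $K\oplus\pm K$ and $iK\oplus\pm iK$. Here $U=K$, and the required pair is $K\oplus K$, $iK\oplus iK$.

For $m=12$ use six sites $\RR^2=\CC$. The traceless diagonal matrices have as a basis the eleven nonconstant rows of a normalized Hadamard matrix of order 12. The rest of $\sS_{12}$ is spanned by the two circles $[\CC]$ and $[\CC K]$ on each pair of sites, and by the involution $e_j=iK$ on each site $j$. Partition the fifteen pairs of sites into five perfect matchings, one of which is $\{12,34,56\}$. Each of the other four gives two good spaces by Lemma~1(a), one from $[\CC]$ and one from $[\CC K]$. Distribute the $e_j$ and the six remaining circles among three spaces, according to the pattern
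$$(e_1,e_2,34,56),\qquad(e_3,e_4,12,56),\qquad(e_5,e_6,12,34).$$
Such a space $(e,e',C,C')$ has the basis
$$e\oplus(-1)^te'\oplus C(\omega^t)\oplus C'(\omega^{2t}),\qquad\omega=e^{\pi i/3},\quad0\le t<6,$$
whose inner products are $2\sum_{j=0}^5\omega^{j(t-t')}$. So $\sS_{12}$ is good.

Now reorder the sites so that one of the other four matchings joins $j$ to $j+3$ for $j=1,2,3$, and choose the order of the columns of the Hadamard matrix so that $Z$ is a row. The circles $[\CC]$ of this matching give the rest of (\ref{five}), and its circles $[\CC K]$ give three further pairs.
\end{proof}

\begin{theorem}
For every $m$ divisible by 4 there are $(m-1)(m+2)$ subspaces of dimension $m/2$ in $\RR^m$ whose mutual distances are all $\sqrt{m/4}$ or $\sqrt{m/2}$.
\end{theorem}

\begin{proof}
If $m/4$ is odd, then $m$ is 4 or 12 times a product of odd prime powers that are at least 5. So $\sS_m$ is good by Lemmas~5 and 6. It remains to double. If $\sS_m$ is good and $m$ is even, a basis for $\sS_{2m}$ consists of $I\oplus-I$, the matrices $A\oplus\pm A$ with $A$ in the basis of $\sS_m$, and the matrices $[W]$, $[iW]$ with $W\in\sW_{\ZZ_{m/2}}$.
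\end{proof}

These packings meet (\ref{bound}). Hence any $N$ of their members form an optimal packing, for every $N$ with $m(m+1)/2<N\le(m-1)(m+2)$.

In $\CC^m$ the corresponding maximum is $2(m^2-1)$ subspaces \cite{BH}.

\begin{corollary}
For every $m$ divisible by 4 there are $2(m^2-1)$ subspaces of dimension $m/2$ in $\CC^m$ whose mutual distances are all $\sqrt{m/4}$ or $\sqrt{m/2}$.
\end{corollary}

\begin{proof}
A traceless Hermitian matrix is the sum of an element of $\sS_m$ and $i$ times a real skew matrix. So it suffices to find an orthogonal basis of the real skew $m\times m$ matrices consisting of orthogonal matrices. Write $\RR^m=\CC^k$, with $k$ even. The skew maps are the sums $iH+BK$, where $H$ is Hermitian and $B$ is a complex antisymmetric matrix.

The Hermitian matrices of odd order form a good space, by Lemma~2 with $A=1$ and $C=\CC$. Tensoring with the identity and the Pauli matrices extends this to every order. For the matrices $B$, partition the pairs of coordinates into perfect matchings, and on the $j$th pair of a matching put $\pm\zeta\omega^{jt}$ in the two off-diagonal positions, as in Lemma~1(a). This gives an orthogonal basis of unitary matrices.
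\end{proof}

\section{The construction when $m\equiv2\pmod4$}

In this section the sites are copies of $\RR^2=\CC$. The traceless involutions of a site are the maps $\zeta K$ with $|\zeta|=1$, and each pair of sites carries the two circles $[\CC]$ and $[\CC K]$.

\begin{theorem}
For every $m\equiv2\pmod4$ there are $m^2$ subspaces of dimension $m/2$ in $\RR^m$ whose mutual distances are all $\sqrt{m/4}$ or $\sqrt{m/2}$.
\end{theorem}

\begin{proof}
Apply Lemma~2 with $l=m/2$, once to $K$ and $\CC$ and once to $iK$ and $\CC K$. This gives $2l^2$ orthogonal traceless involutions. Take these and their negatives.
\end{proof}

The part of $\sS_m$ left over is $I\otimes\sF_0$. To cover it we shall need the traceless diagonal blocks as well, so we first show how to manage without them.

\begin{lemma}
If $q\equiv3\pmod4$ and $q\ge11$, the symmetric matrices on $q$ sites with zero diagonal blocks form a good space.
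\end{lemma}

\begin{proof}
Write $q=2r+1$ and $r=2t+1$, so that $t\ge2$. Call one site $\infty$, and group the others in twos, forming quadruples of coordinates $Q_h$, $h\in\ZZ_r$. A quadruple splits into two pairs in three ways. One is the splitting into sites, and we call the other two \emph{red} and \emph{blue}. Inside $Q_h$ our space is spanned by four matrices, one copy of $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ on each red or blue pair.

Cut each block $Q_h\times Q_k$, $h\ne k$, into four $2\times2$ tiles. For this purpose $Q_h$ is split into blue pairs if $k=h+1$ and into red pairs otherwise, and the same rule, with $h$ and $k$ exchanged, applies to $Q_k$. Each tile carries two circles. Group the eight circles into four \emph{links} between $h$ and $k$, a link being two circles with disjoint supports. Similarly, cut $Q_h\times\infty$ into two tiles by the red splitting, and group its four circles into two links between $h$ and $\infty$, each with one circle from each tile.

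We need three matchings in $\ZZ_r$. The \emph{length} of an edge $\{x,y\}$ is whichever of $\pm(x-y)$ lies in $\{1,\dots,t\}$.
\begin{itemize}
\item $M_1$ consists of the edges $\{x,-x\}$. It covers every point except 0, and has lengths $1,2,\dots,t$.
\item $M_2$ also covers every point except 0, and has lengths $1,1,2,\dots,t-1$. To construct it, put $\alpha=\lfloor(t-1)/2\rfloor$ and $\beta=t-1-\alpha$. Match the interval $[-\alpha,\alpha]$ symmetrically about 0, match the next $2\beta$ points symmetrically about their center, and join the two adjacent points that remain.
\item $M_3$ consists of the edges $\{x,1-x\}$ other than $\{0,1\}$. It covers every point except $0,1,t+1$, and has lengths $2,\dots,t$.
\end{itemize}

For each $h$ we form four spaces, one for each red or blue pair $p$ of $Q_h$. Each contains the matrix on $p$.

For the two red pairs, choose a link between $h$ and $\infty$. To the space for $p$ add the circle of this link that avoids $p$. Add also a link for every edge of $h+M_1$ in the first space, and for every edge of $h+M_2$ in the second.

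For the two blue pairs, choose one link for each step of the path $h,\ h+1,\ h+t+1,\ \infty$. The first link splits $Q_h$ into blue pairs. All other splittings along the path are red, since $t\not\equiv\pm1\pmod r$. To the space for $p$ add the circle of the first link that avoids $p$, then the circle of the second link that avoids this circle, and then the circle of the third link that avoids that one. The two choices of $p$ use complementary circles of the three links. To each space add also a link for every edge of $h+M_3$.

Every one of these spaces consists of an involution on two coordinates and circles on disjoint sets of four, together covering all the coordinates. It is therefore good, by Lemma~1(b).

It remains to check that the links can be chosen so that each is used exactly once. Each $Q_h$ is asked for two links to $\infty$. For a given $h$, the other links required have the lengths of $M_1$, of $M_2$, of $M_3$ twice, and the lengths 1 and $t$ from the path. In this list each of $1,\dots,t$ occurs four times. So as $h$ runs through $\ZZ_r$, each pair of quadruples is asked for exactly its four links.
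\end{proof}

Now let $q\ge11$ be a prime power with $q\equiv3\pmod4$, and index $q^2$ sites by $\Gamma=\FF_q^2$. Below, $L$ runs over the $q+1$ lines through the origin. Let $H_L\subset\sF_0$ consist of the functions that are constant on the cosets of $L$. It is spanned by the real and imaginary parts of the nontrivial characters that are trivial on $L$, and $\sF_0$ is the orthogonal sum of the $H_L$.

Assign to each line an ordered pair $(F_1(L),F_2(L))$ of involutions of $\RR^2$, as follows. With $\rho=e^{\pi i/3}$, four lines receive
$$(1,\rho K),\qquad(-1,\bar\rho K),\qquad(i\rho K,1),\qquad(i\bar\rho K,-1).$$
Of the other $q-3$ lines, half receive $(1,K)$ and half receive $(-1,-K)$. Each pair consists of $\pm1$ and a traceless involution $n_L$. The sums $\Sigma_j=\sum_LF_j(L)$ are $\Sigma_1=iK$ and $\Sigma_2=K$. Define
\begin{equation}\label{spread}
A_{j,a}=\sum_LF_j(L)\otimes1_{a+L},\qquad j=1,2,\quad a\in\Gamma,
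\end{equation}
where $1_{a+L}$ is the indicator function of the coset.

\begin{theorem}
Let $m=2q^2$, where $q\ge11$ is a prime power and $q\equiv3\pmod4$. There are $(m-1)(m+2)$ subspaces of dimension $m/2$ in $\RR^m$ whose mutual distances are all $\sqrt{m/4}$ or $\sqrt{m/2}$.
\end{theorem}

\begin{proof}
\emph{The diagonal blocks.} The block of $A_{j,a}$ at $a$ is $\Sigma_j$, and its block at $x\ne a$ is $F_j(L)$ for the line $L$ containing $x-a$. So $A_{j,a}$ is an involution. Cosets of different lines meet in one point, and therefore
\begin{align*}
\langle A_{j,a},A_{k,b}\rangle&=\langle\Sigma_j,\Sigma_k\rangle+\sum_L\langle F_j(L),F_k(L)\rangle\,\bigl(q\,1_L(a-b)-1\bigr)\\
&=2\delta_{jk}\bigl(q\cdot\#\{L:a-b\in L\}-q\bigr)=2q^2\delta_{jk}\delta_{ab}.
\end{align*}
These $2q^2$ involutions lie in
$$(\sS_2\otimes1)\oplus\bigoplus_L\Span(1,n_L)\otimes H_L .$$
This space has dimension $2q^2$, so they span it. What remains of the block diagonal part of $\sS_m$ is $\bigoplus_Lz_L\otimes H_L$, where $z_L=in_L$.

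\emph{The other blocks.} A pair of sites either lies on a line $L$, or is $\{a+x,a-x\}$ with $a\in L\setminus\{0\}$ and $x\notin L$, for a unique $a$. Fix $L$. Lemma~7 gives an orthogonal basis of $2q(q-1)$ involutions for the matrices on the sites of $L$ with zero diagonal blocks. Divide it into $2(q-1)$ sets of size $q$, one for each choice of $a\in L\setminus\{0\}$ and $W\in\{1,K\}$. Label the members $C_\lambda$ of each set by the characters $\lambda$ of $L$.

Given $a$, $W$ and a character $\chi$ of $\Gamma$, let $R_\chi$ be the involution that is $C_{\chi|_L}$ on the sites of $L$, and is $[\chi(x)W]$ on the ordered pair $(a+x,a-x)$, for one $x$ from each pair $\pm x\notin L$. Then
$$\langle R_\chi,R_{\chi'}\rangle=2\sum_{x\in L}\chi(x)\overline{\chi'(x)}+2\sum_{x\notin L}\chi(x)\overline{\chi'(x)}=2q^2\delta_{\chi\chi'} .$$
Matrices belonging to different $(L,a,W)$ are also orthogonal. There are $2q^2(q^2-1)$ in all, so they are a basis for the symmetric matrices with zero diagonal blocks.

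\emph{Absorbing $z_L\otimes H_L$.} For each $L$ choose one $a\in L\setminus\{0\}$, and take $W=1$. Let $\chi,\bar\chi$ be a conjugate pair of nontrivial characters that are trivial on $L$, and put
$$S=\tfrac12(R_\chi+R_{\bar\chi}),\quad T=\tfrac12(R_\chi-R_{\bar\chi}),\quad D=z_L\otimes\im\chi,\quad D'=z_L\otimes\re\chi .$$
These four matrices are orthogonal, and each has squared norm $q^2$. We replace $R_\chi$ and $R_{\bar\chi}$ by the four orthogonal matrices $S\pm D$ and $D'\pm T$.

On the sites of $L$ the new matrices are $C_1$ and $z_L\otimes1$ respectively. On the pair $(a+x,a-x)$, writing $\chi(x)=c+is$ and using $\chi(a)=1$, they are
$$\begin{pmatrix}\pm sz_L&c\\c&\mp sz_L\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}cz_L&\pm is\\ \mp is&cz_L\end{pmatrix}.$$
Both square to the identity, the second because $z_L$ anticommutes with $i$. So the new matrices are involutions. Making this replacement for every $L$ and every such pair $\chi,\bar\chi$ adds exactly $\bigoplus_Lz_L\otimes H_L$ to the span. Hence $\sS_m$ is good.
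\end{proof}

The first dimensions given by Theorem~3 are $242$, $722$, $1058$ and $1458$. In particular, no congruence condition modulo 4 can exclude a complete packing in even dimension. We do not know whether one exists for every sufficiently large even $m$. For each $m\equiv2\pmod 4$ not covered here, Theorem~2 falls short by $m-2$ subspaces. The first undecided case is $G(6,3)$, where it gives 36 subspaces and a complete packing would have 40.

\end{document}
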